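\documentclass[numbers,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\siome}{_{s\in\omega}}
\newcommand{\lce}{left-c.e.\ }
\newcommand{\ml}{Martin-L\"of }

\begin{document}
\title{Speedability of left-c.e.\ reals is not a randomness notion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left-c.e.\ real is \emph{speedable} if it has a computable nondecreasing approximation that infinitely often covers a fixed fraction of the remaining distance in one step. Martin-L\"of random left-c.e.\ reals are nonspeedable, but so are some nonrandom ones. Barmpalias, Fang, Merkle and Titov asked for a randomness notion that characterizes speedability.

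We show that no notion that is invariant under $rK$-equivalence, or under computable measure-preserving homeomorphisms, does so. In fact, a left-c.e.\ real is Martin-L\"of random if and only if it is not $rK$-equivalent to a speedable real. In the other direction, for every computable order $g$, every left-c.e.\ real is Solovay reducible to a nonspeedable real whose prefixes of length $n$ carry at most $g(n)\log n$ additional bits. This is optimal, as all left-c.e.\ reals of complexity $O(\log n)$ are speedable. The Turing degrees of the nonspeedable reals are exactly the high c.e.\ degrees. Finally, we answer two questions of H\"olzl, Janicki, Merkle and Stephan on Schnorr random reals.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Left-c.e.\ reals and reducibilities}
A \emph{\lce approximation} of a real $\alpha$ is a computable nondecreasing sequence $\{a_s\}\siome$ of rationals that converges to $\alpha$. We always require $a_s<\alpha$ for all $s$. The reals that have such an approximation are the \emph{\lce reals}.

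We compare \lce reals in two ways. The first concerns speed: $\alpha$ is \emph{Solovay reducible} to $\beta$, written $\alpha\le_S\beta$, if $\alpha-a_s\le c(\beta-b_s)$ holds for all $s$, for some constant $c$ and some \lce approximations of the two reals. This is the case, for example, if $\beta-\alpha$ is left-c.e. The second concerns information. Writing $K$ for prefix-free Kolmogorov complexity, we put
\[
\alpha\le_{rK}\beta \quad\text{ if }\quad K(\alpha\uh n\mid\beta\uh n)=O(1).
\]
This relation is due to Downey, Hirschfeldt and LaForte~\cite{DHL}. It follows from $\alpha\le_S\beta$, and it implies both $\alpha\le_T\beta$ and $K(\alpha\uh n)\le K(\beta\uh n)+O(1)$; see~\cite[Chapter~9]{DH}. So $rK$-equivalent reals have the same initial segment complexity up to an additive constant.

\subsection{Randomness and convergence rates}
Unless qualified, \emph{random} means \ml random. By results of Solovay and of Ku\v{c}era and Slaman~\cite{KS}, the random \lce reals form the greatest Solovay degree. Fix a random \lce real $\Omega\in(0,1)$ and a \lce approximation $\{\Omega_s\}\siome$ of it. The following is proved in~\cite{BLP,Miller}.

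\begin{theorem}[Barmpalias and Lewis-Pye, Miller]\label{thm:limit}
For every \lce real $\alpha$, the limit
\[
\partial\alpha=\lim_{s\to\infty}\frac{\alpha-a_s}{\Omega-\Omega_s}
\]
exists and has the same value for all \lce approximations $\{a_s\}\siome$ of $\alpha$. It is $0$ if and only if $\alpha$ is not random.
\end{theorem}

It follows that $\partial$ is nonnegative and additive on the \lce reals and vanishes on the rationals. It also follows that no approximation of a random \lce real can be accelerated by a constant factor, even infinitely often.

\subsection{Definition of speedability}
\begin{definition}
A \lce real $\alpha$ is \emph{speedable} if it has a \lce approximation with
\[
\liminf_{s\to\infty}\frac{\alpha-a_{s+1}}{\alpha-a_s}<1,
\]
and \emph{superspeedable} if it has one for which this limit inferior is $0$. A \lce real that is not speedable is \emph{nonspeedable}.
\end{definition}

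Speedability was introduced by Merkle and Titov~\cite{MT}. The version above is called strong \lce speedability by Barmpalias, Fang, Merkle and Titov~\cite{BFMT}, and it agrees with the other \lce versions considered there. Superspeedability is due to H\"olzl, Janicki, Merkle and Stephan~\cite{HJMS}, who proved that it is a strictly stronger property. We use the following results from~\cite{MT} and~\cite{HJMS}, respectively.

\begin{theorem}[Merkle and Titov]\label{thm:MT}
Random \lce reals are nonspeedable. Nonspeedable reals have high Turing degree. A \lce real that is Solovay equivalent to a speedable real is speedable.
\end{theorem}

\begin{theorem}[H\"olzl, Janicki, Merkle and Stephan]\label{thm:immune}
A \lce real whose binary expansion has the digit $1$ at all positions of an infinite computable set is speedable.
\end{theorem}

\subsection{Speedability and randomness}
Merkle and Titov asked whether all nonspeedable reals are random. H\"olzl and Janicki~\cite{HJ} refuted this by an infinite injury construction, which builds on work of Downey and LaForte~\cite{DL} and was recently generalized by Hertling and Janicki~\cite{HeJ}. In contrast, for d.c.e.\ reals and d.c.e.\ approximations, speedability is equivalent to nonrandomness~\cite{BFMT}. The authors of~\cite{BFMT} leave open which \lce reals are speedable, and they propose to answer this in terms of randomness.

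\begin{question}\label{q:main}
Is there a randomness notion whose \lce members are exactly the nonspeedable reals?
\end{question}

The example of H\"olzl and Janicki is nearly computable, hence weakly $1$-generic and not Schnorr random. Schnorr random reals can be superspeedable~\cite{HJMS}. This left two cases open in the comparison of speedability with Schnorr randomness in~\cite[Figure~1]{HJMS}.

\begin{question}\label{q:sr1}
Is there a Schnorr random \lce real that is neither speedable nor \ml random?
\end{question}

\begin{question}\label{q:sr2}
Is there a Schnorr random \lce real that is speedable but not superspeedable?
\end{question}

\subsection{Our results and outline of the paper}
We answer Question~\ref{q:main} in the negative, and we determine how much complexity and Turing degree do say about speedability.

Section~\ref{sec:turing} contains the main construction. Given any computable order $g$, it turns a nonrandom \lce real $\alpha$ into a nonrandom and nonspeedable real $\beta\ge_S\alpha$ with
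\[
K(\beta\uh n\mid\alpha\uh n)\le g(n)\log n+O(1).
\]
The real $\beta$ can be kept below any high c.e.\ degree that computes $\alpha$. Consequently, the degrees of the nonspeedable reals are exactly the high c.e.\ degrees. The high degrees play the same role in the separation of Schnorr, computable and \ml randomness~\cite{NST}.

In Section~\ref{sec:complexity} we prove that every \lce real of complexity $O(\log n)$ is speedable, so the bound above is optimal. This extends the results on c.e.\ sets and their finite sums in~\cite{MT,HJMS}. The same threshold is known for Mises--Wald--Church stochastic sequences~\cite{Merkle}. We then show that every nonrandom \lce real is $rK$-equivalent to a speedable real. Thus \ml randomness is the only condition on initial segment complexity that forces nonspeedability. In this sense, the equivalence proposed by Merkle and Titov is true for $rK$-degrees, although it fails for single reals.

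In Section~\ref{sec:schnorr} we show that all three kinds of \lce reals (nonspeedable, speedable but not superspeedable, and superspeedable) are cofinal in the nonrandom Solovay degrees. This gives positive answers to Questions~\ref{q:sr1} and~\ref{q:sr2}.

In Section~\ref{sec:notions} we construct a nonspeedable real that is not Kurtz random and that is mapped to a speedable real by a computable measure-preserving homeomorphism. Since Question~\ref{q:main} is informal, Theorem~\ref{thm:nonotion} states precisely which classes are ruled out.

\subsection{Notation}
We follow~\cite{DH}. An \emph{order} is a nondecreasing unbounded function on $\Nat$, logarithms are to base~$2$, and $\mu$ is Lebesgue measure. A set $D$ is \emph{high} if $D'\ge_T\emptyset''$. A \emph{dyadic interval} has the form $[i2^{-n},(i+1)2^{-n})$, and we view the components of a \ml test as c.e.\ sets of pairwise disjoint dyadic intervals.

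For a real $x\ge0$, the prefix $x\uh n$ is identified with the pair $(n,\lfloor 2^nx\rfloor)$. Multiplication by a power of two affects none of the properties we study. So we assume that given reals lie in $(0,1)$, and we allow constructed reals to exceed~$1$. Given reals are also assumed to be irrational, as a rational can be replaced by a computable irrational in all our statements.

A \emph{schedule} is an infinite computable set $S=\{t_0<t_1<\cdots\}$. Its \emph{windows} are the sets of stages $(t_k,t_{k+1}]$. It \emph{outruns} a function $f$ if $f(t_k)\le t_{k+1}$ for almost all $k$. Every computable function is outrun by some schedule. For a \lce approximation $b=\{b_s\}\siome$ of $\beta$, let
\[
\lambda(b,S)=\liminf_{k\to\infty}\frac{\beta-b_{t_{k+1}}}{\beta-b_{t_k}}.
\]
The following variant of observations in~\cite{MT} allows us to work with a single approximation.

\begin{lemma}\label{lem:windows}
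Let $b$ be a \lce approximation of $\beta$.
\begin{enumerate}
\item[(i)] For every \lce approximation $\{c_s\}\siome$ of $\beta$ there is a computable function $f$ such that $\liminf_s(\beta-c_{s+1})/(\beta-c_s)\ge\lambda(b,S)^2$ for all schedules $S$ that outrun $f$.
\item[(ii)] If $\beta$ is nonspeedable and $f$ is computable with $f(s)\ge s$, then $(\beta-b_{f(s)})/(\beta-b_s)$ tends to~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $t$, find the first $s$ with $c_s>b_t$, and let $f(t)$ be least with $b_{f(t)}\ge c_s$. If $k$ is large and $b_{t_k}\le c_s<b_{t_{k+1}}$, then $c_{s+1}\le b_{f(t_{k+1})}\le b_{t_{k+2}}$. So $c_s$ and $c_{s+1}$ both lie in $[b_{t_k},b_{t_{k+2}}]$.

(ii) We can assume that $f$ is strictly increasing and $f(s)>s$. Let $t_0=0$ and $t_{k+1}=f(t_k)$. Since $\{b_{t_k}\}_{k\in\omega}$ is a \lce approximation of $\beta$, the quotients $(\beta-b_{t_{k+1}})/(\beta-b_{t_k})$ tend to~$1$. Now $t_k\le s<t_{k+1}$ implies $f(s)<t_{k+2}$.
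\end{proof}

\section{Nonspeedability and Turing degrees}\label{sec:turing}

\begin{theorem}\label{thm:smooth}
Let $\alpha$ be a nonrandom \lce real, let $D\ge_T\alpha$ be a high c.e.\ set, and let $g$ be a computable order. Then there is a \lce real $\beta$ such that
\begin{enumerate}
\item[(i)] $\beta$ is nonspeedable,
\item[(ii)] $\beta$ is not random,
\item[(iii)] $\alpha\le_S\beta\le_TD$,
\item[(iv)] $K(\beta\uh n\mid\alpha\uh n)\le g(n)\log n+O(1)$.
\end{enumerate}
\end{theorem}

Note that $D=\emptyset'$ is a possible choice for every $\alpha$.

\begin{corollary}\label{cor:high}
A Turing degree contains a nonspeedable real if and only if it is c.e.\ and high. For every computable order $g$, each such degree contains a nonspeedable real $\beta$ with $K(\beta\uh n)\le g(n)\log n+O(1)$.
\end{corollary}

\begin{proof}
Necessity holds by Theorem~\ref{thm:MT} and because \lce reals have c.e.\ degree. Conversely, let $D$ be a high c.e.\ set, and let $\alpha$ be the real with binary expansion $D$. Then $K(\alpha\uh n)=O(\log n)$, so $\alpha$ is not random. Apply Theorem~\ref{thm:smooth} with the order $\lfloor g/2\rfloor$.
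\end{proof}

For the proof of the theorem, we first prepare a supply of schedules. The opening step is a form of an argument of Jockusch~\cite{Jockusch}.

\begin{lemma}\label{lem:ladder}
Let $D$ be a high c.e.\ set. There are uniformly computable sets $S_e\subseteq\{e+1,e+2,\dots\}$ with the following properties.
\begin{enumerate}
\item[(a)] Given $e$ and $t$, the oracle $D$ can decide whether $S_e$ has an element greater than $t$.
\item[(b)] For every computable function $f$ there are infinitely many $e$ such that $S_e$ is infinite and outruns $f$, and such that each infinite $S_i$ with $i<e$ meets almost all windows of $S_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Martin's theorem~\cite{Martin}, $D$ computes a function $d$ that dominates all computable functions. Since $D$ is c.e., $d$ has a computable approximation $\{d_s\}\siome$ with a $D$-computable modulus. Let $\psi_{\langle i,k\rangle}(x)=\varphi_i(x)$ if $\varphi_i(x)$ halts within $\max\{k,d_s(x)\}$ steps for some $s$, and leave it undefined otherwise. The functions $\psi_j$ are uniformly partial computable, and their domains are uniformly $D$-computable. Every total $\varphi_i$ occurs among them, because $d$ dominates its running time.

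Let $h_j(s)$ be the least $t>s$ such that $\psi_j(0),\dots,\psi_j(s)$ all converge within $t$ steps to values at most $t$, and let $h_j(s)=\infty$ if there is no such $t$. For $1\le m\le k+1$, let $p_{k,m}(s)$ be the $m$th smallest of the values $h_0(s),\dots,h_k(s)$, counted with multiplicity. List these functions as $p_0,p_1,\dots$ in order of increasing $k$. Each $p_e$ is nondecreasing and satisfies $p_e(s)>s$. The relation $p_e(s)\le t$ is computable, and the relation $p_e(s)<\infty$ is $D$-computable. Let $S_e$ consist of the finite values among $p_e(e),p_e(p_e(e)),\dots$. Then (a) holds.

For (b), take any $k$ such that $f$ occurs among $\psi_0,\dots,\psi_k$. Let $m$ be the number of total functions in this list, and let $p_e=p_{k,m}$. Then $S_e$ is infinite. For large $s$, exactly $m$ of the values $h_0(s),\dots,h_k(s)$ are finite, and $p_e(s)$ is the largest of these. So $S_e$ outruns $f$.

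If $i<e$ and $S_i$ is infinite, then $p_i$ is finite everywhere, and hence $p_i(s)\le p_e(s)$ for large $s$. Let $t\in S_e$ be large, and let $u$ be the greatest element of $S_i$ with $u\le t$. Then $t<p_i(u)\le p_i(t)\le p_e(t)$. So $S_i$ meets the window that follows $t$.
\end{proof}

As in~\cite{DL,HJ}, we split movements into small portions that are separated by long waits. We replace the tree of strategies used there by a fixed system of linear recursions, in which nothing is ever initialized. Each index $e$ keeps a reservoir. The reservoir receives $N_e$ times the contributions of $\alpha$ and of the indices $j>e$, and at every stage in $S_e$ it pays out the fraction $1/N_e$ of its content. The nonrandomness of $\alpha$ keeps the total finite.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
In this proof we write the stage as an argument. Fix a \lce approximation $a$ of $\alpha$ with $a(0)=0$, and sets $S_e$ as in Lemma~\ref{lem:ladder}. Define
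\[
Q_0=1,\qquad N_e=3(e+1)Q_e+1,\qquad Q_{e+1}=6N_e^2Q_e .
\]
Choose a computable sequence of numbers $m_e$ such that
\begin{equation}\label{eq:m}
m_e\ge Q_{e+1},\qquad g(m_e)\ge2e+4,\qquad 2^{m_{e+1}}\ge(1+2N_e)\,2^{m_e}.
\end{equation}
Then $N_e\ge2N_i$ for $i<e$. Also $m_e\ge 2e+Q_e$, hence $Q_e2^{-m_e}\le4^{-e}$.

\medskip\noindent{\bf Construction: }
Let $V_e$ be the union of the intervals in component $m_{e+1}$ of a \ml test that covers $\alpha$, and let $V_e[s]$ be the part enumerated by stage $s$. Put
\[
u_e(t)=\sum_{s<t}\mu\big([a(s),a(s+1)]\cap V_e[s]\big).
\]
Then $u_e\le2^{-m_{e+1}}$. The increments of $u_e$ never exceed those of $a$, and they agree with them from some stage on.

A \emph{stream} is a nondecreasing sequence $z$ with $z(0)=0$. For a stream $z$, define $F_ez$ by $F_ez(0)=0$ and
\[
F_ez(t)=\begin{cases}
F_ez(t-1)+\big(z(t)-F_ez(t-1)\big)/N_e&\text{if }t\in S_e,\\
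F_ez(t-1)&\text{otherwise.}
\end{cases}
\]
The operator $F_e$ is linear, and $F_ez$ is a stream with $F_ez\le z$. If $z$ is bounded and $S_e$ is infinite, then $F_ez$ and $z$ have the same limit. Now let
\begin{equation}\label{eq:system}
z_e=u_e+Y_{e+1},\qquad y_e=N_eF_ez_e,\qquad Y_e=\sum_{j\ge e}y_j,\qquad b=a+Y_0 .
\end{equation}
We have $y_e(t)=0$ for $e\ge t$. So the values at stage $t$ can be computed from those at stage $t-1$, for $e=t-1,\dots,0$ in this order.

\medskip\noindent{\bf Verification: }
By~\eqref{eq:m} and downward induction on $e$ at each stage,
\[
Y_e\le2^{-m_e}\qquad\text{and}\qquad z_e\le 2\cdot2^{-m_{e+1}}\le1 .
\]
Let $\eta_e=\lim Y_e$. Then $b$ is a \lce approximation of $\beta=\alpha+\eta_0$, and $\alpha\le_S\beta$.

\smallskip\noindent\emph{Proof of (i).}
Given a computable $f$, take $e$ as in Lemma~\ref{lem:ladder}(b), and let $S_e=\{t_0<t_1<\cdots\}$. For a stream $x$ write $\Delta_kx=x(t_{k+1})-x(t_k)$. Put
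\[
w_k=\Delta_ky_e=z_e(t_{k+1})-F_ez_e(t_k).
\]
From $F_ez_e\le z_e$ and $F_ez_e(t_{k+1})=F_ez_e(t_k)+w_k/N_e$ we get
\begin{equation}\label{eq:w}
\Delta_kz_e\le w_k\qquad\text{and}\qquad w_{k+1}\ge(1-1/N_e)\,w_k .
\end{equation}
As $u_e$ is not eventually constant, $w_k>0$ for large $k$. Moreover,
\begin{equation}\label{eq:tail}
\beta-b(t_{k+1})\ge\sum_{j>k}w_j\ge(N_e-1)\,w_k .
\end{equation}
Let $\|x\|=\limsup_k\Delta_kx/w_k$. This quantity is subadditive. By~\eqref{eq:w} we have $\|u_i\|=\|a\|\le1$ for all $i$, as well as $\|Y_{e+1}\|\le1$ and $\|Y_e\|\le2$. We claim that
\begin{equation}\label{eq:filter}
\|F_iz\|\le5N_i\|z\|\qquad\text{for all streams $z$ and all $i<e$.}
\end{equation}
If $S_i$ is finite, the left-hand side is $0$. Otherwise let $\ell_k=z(t_k)-F_iz(t_k)$. For large $k$, the window $(t_k,t_{k+1}]$ meets $S_i$, so $\Delta_kF_iz\ge\ell_k/N_i$. Hence $\ell_{k+1}\le(1-1/N_i)\ell_k+\Delta_kz$. Using~\eqref{eq:w} and $N_e\ge2N_i$, we obtain
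\[
\frac{\ell_{k+1}}{w_{k+1}}\le\Big(1-\frac1{2N_i}\Big)\frac{\ell_k}{w_k}+2\,\frac{\Delta_kz}{w_k}.
\]
Thus $\limsup_k\ell_k/w_k\le4N_i\|z\|$. Since $\Delta_kF_iz\le\ell_k+\Delta_kz$, the claim follows.

By~\eqref{eq:system} and~\eqref{eq:filter}, we have $1+\|Y_i\|\le6N_i^2(1+\|Y_{i+1}\|)$ for $i<e$. Therefore $\|b\|\le1+\|Y_0\|\le3Q_e$. Together with~\eqref{eq:tail}, this gives
\[
\limsup_{k\to\infty}\frac{\Delta_kb}{\beta-b(t_{k+1})}\le\frac{3Q_e}{N_e-1}=\frac1{e+1},
\]
that is, $\lambda(b,S_e)\ge(e+1)/(e+2)$. For every $f$, the index $e$ can be taken arbitrarily large. So $\beta$ is nonspeedable by Lemma~\ref{lem:windows}(i). In particular, $\beta$ is irrational.

\smallskip\noindent\emph{Proof of (ii).}
If $S_i$ is finite, then $\eta_i-\eta_{i+1}$ is rational. If $S_i$ is infinite, then $\eta_i$ differs from $(1+N_i)\eta_{i+1}+N_i\alpha$ by a rational. Since $\partial\alpha=0$, in both cases $\partial\eta_i\le(1+N_i)\,\partial\eta_{i+1}$. Hence $\partial\beta=\partial\eta_0\le Q_e\,\partial\eta_e$ for all $e$.

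The sum $\tau=\sum_e2^eQ_e\eta_e$ converges and is left-c.e., and it remains \lce when one term is removed. So $2^eQ_e\,\partial\eta_e\le\partial\tau$. It follows that $\partial\beta\le2^{-e}\partial\tau$ for all $e$. By Theorem~\ref{thm:limit}, $\beta$ is not random.

\smallskip\noindent\emph{Proof of (iii).}
Suppose that $D$ can compute the limit of a given computable stream $z$. Then it can compute $\lim F_ez$ to within any $\delta>0$, uniformly, as follows. Go through the elements $t$ of $S_e$ in order, until either $S_e$ is exhausted or $F_ez(t)$ is seen to exceed $\lim z-\delta$. One of these events occurs, and the first can be recognized by Lemma~\ref{lem:ladder}(a). In both cases the current value of $F_ez$ is within $\delta$ of its limit.

Also, $D$ computes $\lim u_e$ uniformly in $e$, because $\lim u_e-u_e(t)\le\alpha-a(t)$. Now replace $Y_E$ by $0$ in the recursion $Y_e=Y_{e+1}+N_eF_e(u_e+Y_{e+1})$ for $e<E$, and let $Y_0^E$ be the resulting stream for $e=0$. By the above, $D$ computes $\lim Y_0^E$ uniformly in $E$. By linearity,
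\[
0\le\eta_0-\lim Y_0^E\le Q_E\eta_E\le4^{-E}.
\]
Thus $\beta\le_TD$.

\smallskip\noindent\emph{Proof of (iv).}
Fix $n>m_0$, and let $E$ be least with $m_E\ge n$. By~\eqref{eq:m}, $Q_E\le n$ and $2E+2\le g(n)$. From $\alpha\uh n$ we can compute the least $s$ with $a(s)\uh n=\alpha\uh n$.

Call a stream \emph{$(k,\delta)$-tame} if, apart from at most $k$ exceptional stages, its increments after stage $s$ sum to at most $\delta$. The streams $a$, $u_e$ and $Y_E$ are $(0,2^{-n})$-tame. We claim that
\begin{equation}\label{eq:tame}
\text{if $z\le1$ is $(k,\delta)$-tame, then $F_ez$ is $\big((k+1)nN_e,\ \delta+2^{-n}\big)$-tame.}
\end{equation}
Write $z$ as a sum of streams: one collects the increments up to stage $s$, one is used for each exceptional increment, and one collects the rest. The last is bounded by $\delta$, and so is its image under $F_e$.

Each of the other at most $k+1$ streams $x$ is constant from stage $s$, or from its exceptional stage, on. Declare the next $nN_e$ elements of $S_e$ from that stage on to be exceptional. The remaining increments of $F_ex$ after stage $s$ sum to at most $(1-1/N_e)^{nN_e}\lim x\le2^{-n}\lim x$. The limits of these streams sum to at most $1$, which proves~\eqref{eq:tame}.

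Suppose that $Y_{e+1}$ is $(k,\delta)$-tame with $\delta\ge2^{-n}$. Then $z_e$ is $(k,2\delta)$-tame. By~\eqref{eq:tame}, $Y_e$ is $(k',\delta')$-tame, where $k'+1=(k+1)(1+nN_e)$ and $\delta'=(1+3N_e)\delta$. Descending from $E$ to $0$, we find that $b$ is $(k,\delta)$-tame for some $k$ and $\delta$ with
\[
k+1\le Q_En^E\qquad\text{and}\qquad\delta\le(Q_E+1)2^{-n}.
\]
Therefore $b(t)\uh n$ takes at most $2(k+1)+2^n\delta\le4n^{E+1}$ values for $t\ge s$. These values can be enumerated from $\alpha\uh n$, and $\beta\uh n$ is among them. Describing it by its place in the enumeration gives
\[
K(\beta\uh n\mid\alpha\uh n)\le2(E+1)\log n+O(1)\le g(n)\log n+O(1).\qedhere
\]
\end{proof}

\section{Speedability and initial segment complexity}\label{sec:complexity}
\subsection{Reals of logarithmic complexity}

\begin{theorem}\label{thm:log}
Let $\alpha$ be a \lce real. If there are a constant $k$ and an infinite computable set $M$ such that $K(\alpha\uh n)\le k\log n$ for all $n\in M$, then $\alpha$ is speedable.
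\end{theorem}

The idea is as follows. Low complexity forces steps so large that they reveal the approximate distance to the limit. Having seen such a step, we can safely wait for a certain number of further changes of the approximation. If $\alpha$ is nonspeedable, this wait costs hardly any distance, so it can be repeated at linearly many scales. Each round of the argument multiplies the number of changes by a factor of order $n$.

\begin{proof}
Assume that $\alpha$ is nonspeedable. By passing to a subsequence, we obtain a \lce approximation such that $K(a_s\uh n)\le k\log n$ whenever $n\in M$ and $n\le s$. For $n\in M$, the prefix $a_s\uh n$ thus takes at most $2n^k$ values for $s\ge n$. Call a stage $t$ an \emph{$n$-change} if $a_{t+1}\uh n\ne a_t\uh n$. There are at most $2n^k$ many $n$-changes $t\ge n$.

Let $r_s=\alpha-a_s$ and $\delta_s=a_{s+1}-a_s$. By assumption, $r_{s+1}/r_s$ tends to $1$. We prove the following for all $i$ by induction.
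\begin{itemize}
\item[$(*_i)$] There is a rational $\varepsilon\in(0,1)$ such that for almost all $n\in M$ and all $s\ge n$ with $r_s\ge2^{-\varepsilon n}$, there are at least $n^{i/2}$ many $n$-changes $t\ge s$.
\end{itemize}
For each $\varepsilon>0$ we have $r_n\ge2^{-\varepsilon n}$ for almost all $n$. So for $i>2k$, the case $s=n$ of $(*_i)$ is a contradiction.

Clearly $(*_0)$ holds with $\varepsilon=1/2$. Suppose that $(*_i)$ holds with $\varepsilon$ for all $n\ge n_0$ in $M$. Let $f(s)$ be the least $t>s$ such that $[s,t)$ contains at least $n^{i/2}$ many $n$-changes for each $n\in M$ with $n_0\le n\le s$ and $\delta_s\ge2^{-\varepsilon n}$. Since $r_s\ge\delta_s$, the computable function $f$ is total. By Lemma~\ref{lem:windows}(ii), $r_{f(s)}\ge r_s/2$ for almost all $s$.

We verify $(*_{i+1})$ with $\varepsilon/4$. Let $n\in M$ be large, and let $s\ge n$ satisfy $r_s\ge2^{-\varepsilon n/4}$. For each integer $m$ with $\varepsilon n/4<m\le\varepsilon n/2$, consider
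\[
T_m=\{t\colon2^{-m-1}<r_t\le2^{-m}\}.
\]
All stages in $T_m$ are greater than $s$. As $n$ is large, the first $t$ with $r_t\le2^{-m}$ has $r_t\ge\frac34\,2^{-m}$. Hence
\[
\sum_{t\in T_m}\delta_t\ge2^{-m-2}\ge2^{-\varepsilon n/2-2}.
\]
The stages that are not $n$-changes contribute at most $2n^k2^{-n}$ to this sum. If $\delta_t<2^{-\varepsilon n}$ held for all $t\in T_m$, the sum would be at most $4n^k2^{-\varepsilon n}$, which is too small for large $n$. So there is some $t_m\in T_m$ with $\delta_{t_m}\ge2^{-\varepsilon n}$.

The interval $[t_m,f(t_m))$ contains at least $n^{i/2}$ many $n$-changes. Since $r_{f(t_m)}>2^{-m-2}$, these intervals are pairwise disjoint as $m$ ranges over the even numbers. This yields at least $(\varepsilon n/8-1)\,n^{i/2}\ge n^{(i+1)/2}$ many $n$-changes after stage $s$.
\end{proof}

Theorem~\ref{thm:log} and Corollary~\ref{cor:high} give the exact threshold.

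\begin{corollary}
Let $g\colon\Nat\to\Nat$ be computable and nondecreasing. There is a nonspeedable real $\beta$ with $K(\beta\uh n)\le g(n)\log n+O(1)$ if and only if $g$ is unbounded.
\end{corollary}

In particular, $g$ cannot be replaced by a constant in Theorem~\ref{thm:smooth}(iv), even when $\alpha$ is computable.

\subsection{Speedability and $rK$-degrees}

\begin{theorem}\label{thm:twin}
For a \lce real $\alpha$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha$ is random.
\item[(ii)] Every \lce real $\beta$ with $K(\beta\uh n)=K(\alpha\uh n)+O(1)$ is nonspeedable.
\item[(iii)] Every \lce real that is $rK$-equivalent to $\alpha$ is nonspeedable.
\end{enumerate}
\end{theorem}

The implication (i) $\Rightarrow$ (ii) follows from Schnorr's characterization of randomness by prefix-free complexity and Theorem~\ref{thm:MT}, and (ii) $\Rightarrow$ (iii) is immediate. For the remaining implication, we arrange a \ml test as a tree of intervals, each of which is known before the approximation passes its left endpoint. The lemma will be used again in Section~\ref{sec:schnorr}.

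\begin{lemma}\label{lem:tree}
Let $\alpha$ be nonrandom, and let $\{a_s\}\siome$ be a \lce approximation of $\alpha$ by dyadic rationals with $a_0=0$. There is a family $\mathcal I$ of dyadic intervals, each with a \emph{rank} in $\Nat$, that has the following properties.
\begin{enumerate}
\item[(a)] From $t$ one can compute the finite set $\{I\in\mathcal I\colon\min I<a_t\}$ and the ranks of its members.
\item[(b)] The members of $\mathcal I$ that are contained in an interval of length $L$ have total length at most $4L/3$.
\item[(c)] If $I\in\mathcal I$ has rank $j$, then the members properly contained in $I$ have greater rank, and those of rank $l$ have total length at most $4^{-l}|I|$.
\item[(d)] For every $j$, some $I_j\in\mathcal I$ of rank $j$ contains $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a \ml test that covers $\alpha$, and start with $[0,1)$ as the only interval of rank $0$. Once an interval $I$ of rank $j$ has been enumerated into $\mathcal I$, begin to enumerate a component of the test of measure at most $4^{-j-1}|I|$. Whenever an interval $J$ appears in this component, at stage $t$ say, partition $J\cap I\cap[a_t,1)$ into finitely many dyadic intervals. Enumerate these into $\mathcal I$ with rank $j+1$, as \emph{children} of $I$. At each stage only finitely many intervals are enumerated.

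An interval enumerated at stage $t$ or later has its left endpoint in $[a_t,1)$, which gives (a). Property (d) follows by induction, as $a_t<\alpha$. The children of an interval are pairwise disjoint, so the members properly contained in $I$ are its descendants, and (c) follows. These descendants have total length at most $|I|/3$. Applying this to the maximal members inside a given interval yields (b).
\end{proof}

In the setting of the lemma, let $v_j$ be the least $t$ with $a_t>\min I_j$. Then
\begin{equation}\label{eq:vj}
a_{v_j-1}\le\min I_j<a_{v_j}\qquad\text{and}\qquad\alpha-a_{v_j}\le|I_j|\le4^{-j}.
\end{equation}
So $v_j$ tends to infinity. We also use that a dyadic interval whose left endpoint is interior to another dyadic interval is properly contained in the latter.

\begin{proof}[Proof of Theorem~\ref{thm:twin}, (iii) $\Rightarrow$ (i)]
Let $\alpha$ be nonrandom, take $\mathcal I$ from Lemma~\ref{lem:tree}, and let
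\[
b_t=a_t+\sum\{|I|\colon I\in\mathcal I,\ \min I<a_t\}.
\]
This is a \lce approximation of a real $\beta\ge_S\alpha$. If $a_s$ is interior to a dyadic interval $H$ that contains $\alpha$, then all intervals that enter the sum after stage $s$ are contained in $H$. By (b),
\begin{equation}\label{eq:H}
\beta-b_s\le\tfrac73|H| .
\end{equation}
Given $\alpha\uh n$, we can find such a stage $s$ for the dyadic interval $H$ of length $2^{-n}$ that contains $\alpha$. A constant number of further bits then determines $\beta\uh n$. So $\beta$ is $rK$-equivalent to $\alpha$.

By~\eqref{eq:vj} and~\eqref{eq:H}, we have $b_{v_j}-b_{v_j-1}\ge|I_j|$ and $\beta-b_{v_j}\le\frac73|I_j|$ for all $j$. So $\beta$ is speedable.
\end{proof}

By Theorems~\ref{thm:smooth} and~\ref{thm:twin}, within $g(n)\log n$ bits of every nonrandom \lce real there is an $rK$-degree that contains both speedable and nonspeedable reals. The next result describes how such a degree is divided.

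\begin{theorem}
If $\alpha$ is nonspeedable and $\beta$ is left-c.e., then $\alpha\le_{rK}\beta$ implies $\alpha\le_S\beta$. Hence the nonspeedable reals in an $rK$-degree, if there are any, form the least Solovay degree of \lce reals in it.
\end{theorem}

\begin{proof}
Both reals are noncomputable. Choose $c$ and \lce approximations such that $K(a_s\uh n\mid b_s\uh n)\le c$ for all $n\le s$, and let $k=2^{c+1}$. Given a large $s$, take the greatest $n\le s$ with $\beta-b_s<2^{-n}$. For $t\ge s$, the prefix $b_t\uh n$ takes at most two values, so $a_t\uh n$ takes at most $2k$ values.

As $\alpha$ is nonspeedable and $s$ is large, every step of its approximation after stage $s$ is at most $(\alpha-a_s)/4k$. Hence $\alpha-a_s\le2k\,2^{-n}+(\alpha-a_s)/2$. This gives $\alpha-a_s\le8k(\beta-b_s+2^{-s})$, and therefore $\alpha\le_S\beta$. The second assertion follows from the first and Theorem~\ref{thm:MT}.
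\end{proof}

\section{Superspeedability and Schnorr randomness}\label{sec:schnorr}

\begin{theorem}\label{thm:cofinal}
Every nonrandom \lce real is Solovay reducible to nonrandom \lce reals of each of the following kinds:
\begin{enumerate}
\item[(i)] nonspeedable,
\item[(ii)] speedable but not superspeedable,
\item[(iii)] superspeedable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is contained in Theorem~\ref{thm:smooth}. So for (ii) and (iii) we can assume that the given real $\alpha$ is nonspeedable. Take $\{a_s\}\siome$, $\mathcal I$, $I_j$ and $v_j$ as in Lemma~\ref{lem:tree} and~\eqref{eq:vj}. The reals constructed below are speedable, hence not random.

For (iii), let
\[
b_t=a_t+\sum\{2^{\operatorname{rank}I}|I|\colon I\in\mathcal I,\ \min I<a_t\}.
\]
By Lemma~\ref{lem:tree}(c), this sequence converges to a real $\beta\ge_S\alpha$, and
\[
\beta-b_{v_j}\le|I_j|+\sum_{l>j}2^l4^{-l}|I_j|\le2|I_j| .
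\]
Since $b_{v_j}-b_{v_j-1}\ge2^j|I_j|$, the real $\beta$ is superspeedable.

For (ii), we follow each jump by delayed jumps of comparable size. The periodic assignment of sizes to requirements is borrowed from the separation of speedability and superspeedability in~\cite{HJMS}. Take the sets $S_e$ of Lemma~\ref{lem:ladder} for $D=\emptyset'$. An odd number $p$ \emph{belongs to} $e$ if $p+1$ is an odd multiple of $2^{e+1}$. The numbers that belong to $e$ recur with period $2^{e+2}$.

\medskip\noindent{\bf Construction: }
At each stage $t>0$ at most one \emph{event} occurs. An event has a \emph{level} $p\in\Nat$ and \emph{weight} $4^{-p}$. We let $b_t$ be the sum of $a_t$ and the weights of all events up to stage $t$.

If some $I\in\mathcal I$ satisfies $a_{t-1}\le\min I<a_t$, let $x_t$ be the greatest length of such an interval. The least even $p$ with $4^{-p}\le x_t$ is then \emph{requested} at stage $t$. Note that $x_t<16\cdot4^{-p}$.

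An odd $p\le t$ that belongs to $e$ is \emph{due} at stage $t$ if there has been an event of level at most $p$, the most recent such event has level less than $p$, and its stage $v$ satisfies $S_e\cap[v,t)\ne\emptyset$.

If some number is requested or due at stage $t$, an event occurs whose level is the least such number $p$. If $p$ is odd, the event at stage $v$ above is called the \emph{parent} of the new event.

\medskip\noindent{\bf Verification: }
The children of an event have greater level than the event, and it has at most one child of each level. So an event of level $q$ has at most $2^{i-1}$ descendants of level $q+i$. Together with its descendants, it weighs at most $\frac32\,4^{-q}$.

Let $J=(v,v']$ be an interval of stages, where $v'=\infty$ is allowed. Write $a(J)$ and $b(J)$ for the increases of the two sequences over $J$. If no event occurs in $J$, then $b(J)=a(J)$. Otherwise let $q$ be the least level of an event in $J$. We claim that
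\begin{equation}\label{eq:events}
b(J)\le3a(J)+34\cdot4^{-q}.
\end{equation}
Every event in $J$ equals or descends from an event in $J$ that either has even level or has its parent before $J$. Of the latter kind there is at most one for each level, so their total weight is at most $\frac43\,4^{-q}$.

The weights of the events of even level are bounded by the lengths of distinct members of $\mathcal I$, all of which lie in $[a_v,\,a_v+a(J)+16\cdot4^{-q})$. By Lemma~\ref{lem:tree}(b), they sum to at most $\frac43(a(J)+16\cdot4^{-q})$. Adding the two bounds and multiplying by $\frac32$ proves~\eqref{eq:events}. In particular, $b$ converges to a real $\beta$, and $\alpha\le_S\beta$.

To see that $\beta$ is speedable, fix $j$. Let $q$ be the least level of an event at a stage $v\ge v_j$, and fix such a stage $v$. The request at stage $v_j$ ensures that $|I_j|<16\cdot4^{-q}$. By~\eqref{eq:vj} and~\eqref{eq:events},
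\[
\beta-b_v\le3|I_j|+34\cdot4^{-q}\le82\cdot4^{-q}\le82\,(b_v-b_{v-1}).
\]
As $j$ is arbitrary, this happens for infinitely many $v$.

To see that $\beta$ is not superspeedable, let $f$ be computable. Choose $e$ such that $S_e$ is infinite and outruns $f$, and consider a window $J=(t_k,t_{k+1}]$ of $S_e$. Since $\alpha$ is nonspeedable, for large $k$ we have
\[
a(J)\le\alpha-a_{t_{k+1}}\le\beta-b_{t_{k+1}}.
\]
Suppose that an event occurs in $J$, and let $q$ be the least level of such an event. Pick $p$ belonging to $e$ with $q<p\le q+2^{e+2}$. After an event of level $q$ in $J$, the number $p$ cannot be due within $J$, because $S_e$ has no element strictly between $t_k$ and $t_{k+1}$. So the last event in $J$ of level at most $p$ has level less than $p$.

Consequently, some event of level at most $p$ occurs after $t_{k+1}$, since otherwise $p$ would be due at all large stages. Thus $4^{-q}\le4^{2^{e+2}}(\beta-b_{t_{k+1}})$. By~\eqref{eq:events}, for large $k$ the increase $b(J)$ is at most a constant multiple of $\beta-b_{t_{k+1}}$, where the constant depends only on $e$. This means that $\lambda(b,S_e)>0$, and Lemma~\ref{lem:windows}(i) completes the proof.
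\end{proof}

To apply the theorem to Schnorr randomness, we need a nonrandom real whose randomness deficiency grows extremely slowly. We obtain it by inserting predictable bits at very sparse positions, a device familiar from separations of Schnorr randomness from stronger notions~\cite{Wang,NST}.

\begin{lemma}\label{lem:almost}
There is a nonrandom \lce real $\alpha$ such that $K(\alpha\uh n)\ge n-h(n)-O(1)$ for every computable order $h$.
\end{lemma}

\begin{proof}
For a string $\sigma$ with $0.\sigma<\Omega$, let $s(\sigma)$ be the least $s$ with $\Omega_s\ge0.\sigma$. Put $n_0=1$ and $n_{j+1}=n_j+1+s(\sigma\uh n_j)$ as long as $n_j\le|\sigma|$. Let $\sigma^*$ be obtained by inserting a $0$ after the $n_j$th bit of $\sigma$ whenever $n_j\le|\sigma|$.

Each insertion depends only on the preceding bits, so the map $\sigma\mapsto\sigma^*$ respects prefixes and the lexicographic order. Hence $\alpha=\sup\{0.\sigma^*\colon0.\sigma<\Omega\}$ is left-c.e., and its binary expansion results from applying the insertions to $\Omega$. A partial computable martingale can double its capital at every inserted bit, so $\alpha$ is not random.

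Now let $n_j$ denote the positions obtained for $\Omega$. The function $j\mapsto s(\Omega\uh j)$ dominates every computable function, since otherwise $K(\Omega\uh j)=O(\log j)$ for infinitely many $j$. As $n_{j+1}>s(\Omega\uh j)$, for every computable order $h$ we have $h(n_j)\ge j$ for almost all $j$. So $\alpha\uh n$ contains at most $h(n)+O(1)$ inserted bits. Removing them effectively gives a prefix of $\Omega$, and the bound follows from the randomness of $\Omega$.
\end{proof}

\begin{corollary}\label{cor:schnorr}
Each of the three kinds in Theorem~\ref{thm:cofinal} contains a Schnorr random real that is not \ml random. In particular, Questions~\ref{q:sr1} and~\ref{q:sr2} have positive answers.
\end{corollary}

\begin{proof}
The complexity bounds of Lemma~\ref{lem:almost} pass to every $\beta\ge_S\alpha$. They imply Schnorr randomness, because a real that is not Schnorr random has, for some computable order $h$, infinitely many prefixes of length $n$ with complexity at most $n-h(n)$; see~\cite{BM}. Apply Theorem~\ref{thm:cofinal} to the real $\alpha$ of the lemma.
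\end{proof}

Noncomputable \lce reals that are nearly computable are never Schnorr random; see~\cite{HJMS}. So the random, the nearly computable and the speedable reals do not exhaust the \lce reals. This answers Open Question~63 in the preprint~\cite{HJ}.

\section{Speedability and randomness notions}\label{sec:notions}
Several randomness notions are defined by tests or martingales and are not determined by initial segment complexity. The next theorem deals with these. Its first part is also a short proof, without a priority argument, that nonspeedable reals need not be random. The measure used is a classical example of a singular doubling measure; see~\cite{Heinonen} for background.

\begin{theorem}\label{thm:doubling}
There is a nonspeedable real $\beta$ that is neither Kurtz random nor simply normal to base~$4$. Moreover, there is a computable measure-preserving homeomorphism $T$ of Cantor space such that $T(\beta)$ is a speedable \lce real.
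\end{theorem}

\begin{proof}
Let $\nu$ be the measure on $[0,1]$ under which the digits in base $4$ are independent and take the values $0,1,2,3$ with probabilities $\frac18,\frac38,\frac38,\frac18$. The function $\Phi(x)=\nu([0,x])$ is an increasing homeomorphism of $[0,1]$ that maps dyadic rationals computably to dyadic rationals. So $\beta=\Phi^{-1}(\Omega)$ is left-c.e.

A \emph{cell} is the interval determined by a finite sequence of digits in base $4$. Two adjacent cells of the same length are given by sequences $\sigma\,d\,3^k$ and $\sigma\,(d+1)\,0^k$. As the digits $0$ and $3$ are equally likely, their measures differ by a factor of at most $3$.

Let $I\subseteq J$ be intervals with $|I|\ge\varepsilon|J|$, and consider the cells whose length lies in $(|I|/8,|I|/2]$. The interval $I$ contains one of them, and $J$ meets at most $L=8/\varepsilon+2$ of them. Hence
\begin{equation}\label{eq:doubling}
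|I|\ge\varepsilon|J|\quad\text{implies}\quad\nu(I)\ge\nu(J)/(L3^L).
\end{equation}
Let $b$ be a \lce approximation of $\beta$ by dyadic rationals in $[0,1]$, and let $S=\{t_0<t_1<\cdots\}$ be any schedule. Then $\{\Phi(b_{t_k})\}_{k\in\omega}$ is a \lce approximation of the nonspeedable real $\Omega$. So $\nu([b_{t_k},b_{t_{k+1}}])/\nu([b_{t_k},\beta])$ tends to $0$. By~\eqref{eq:doubling}, the same holds for the ratios of the lengths, that is, $\lambda(b,S)=1$. By Lemma~\ref{lem:windows}(i), $\beta$ is nonspeedable.

Divide the digits in base $4$ into consecutive blocks of lengths $1,2,3,\dots$. Let $G_j$ be the set of blocks of length $j$ in which fewer than $3j/8$ digits belong to $\{0,3\}$. By Hoeffding's inequality, the $j$th block lies outside $G_j$ with $\nu$-probability at most $\exp(-j/32)$, and $|G_j|\le\exp(-j/32)\,4^j$.

The images under $\Phi$ of the cells that end with a $j$th block outside $G_j$, taken over all $j$, thus form a Solovay test. As $\Omega$ is random, there is some $j_0\ge23$ such that the $j$th block of $\beta$ lies in $G_j$ for all $j\ge j_0$. So $\beta$ is not simply normal to base $4$. It also lies in an effectively closed null set, so it is not Kurtz random.

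For $j\ge j_0$ we have $|G_j|\le4^j/2$. So we can effectively choose a permutation $\pi_j$ of the blocks of length $j$ that maps $G_j$, preserving the lexicographic order, into the blocks whose last binary digit is $1$. For $j<j_0$ let $\pi_j$ be the identity. The map $T$ that applies $\pi_j$ to the $j$th block, for all $j$, is a computable measure-preserving homeomorphism.

Call a finite sequence of blocks \emph{admissible} if its $j$th block lies in $G_j$ whenever $j\ge j_0$. The map $T$ preserves the lexicographic order on admissible sequences, and all initial sequences of blocks of $\beta$ are admissible. Therefore
\[
T(\beta)=\sup\{0.T(\sigma)\colon\sigma\text{ is admissible and }0.\sigma<\beta\}
\]
is left-c.e. Almost all of its blocks end with the binary digit $1$, so it is speedable by Theorem~\ref{thm:immune}.
\end{proof}

We can now state our answer to Question~\ref{q:main}.

\begin{theorem}\label{thm:nonotion}
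Let $\mathcal C$ be a class of reals whose \lce members are exactly the nonspeedable reals. Then the following hold.
\begin{enumerate}
\item[(i)] $\mathcal C$ is not closed under $rK$-equivalence. In particular, membership of $x$ in $\mathcal C$ is not determined by the function $n\mapsto K(x\uh n)$.
\item[(ii)] $\mathcal C$ is not closed under computable measure-preserving homeomorphisms of Cantor space.
\item[(iii)] Some member of $\mathcal C$ is neither Kurtz random nor simply normal to base $4$.
\item[(iv)] The \lce members of $\mathcal C$ are not closed upward under Solovay reducibility.
\end{enumerate}
Here, in (i), functions that differ by a bounded amount are identified.
\end{theorem}

\begin{proof}
Take a nonrandom nonspeedable real from Theorem~\ref{thm:smooth}. By Theorem~\ref{thm:twin} it is $rK$-equivalent to a speedable real, and by Theorem~\ref{thm:cofinal} it is Solovay reducible to one. This proves (i) and (iv). Parts (ii) and (iii) follow from Theorem~\ref{thm:doubling}.
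\end{proof}

Part (i) excludes all notions that are defined by bounds on initial segment complexity up to a constant, such as conditions on effective dimension. Part (ii) excludes every notion that depends only on the computable measure structure of Cantor space. Part (iii) excludes every notion that implies Kurtz randomness or normality, among them Schnorr, computable, partial computable and Kolmogorov--Loveland randomness and Church stochasticity. A characterization of speedability, such as the one by Solovay tests with bounded increments in~\cite{BFMT}, must therefore use features of a real that none of these notions detects.

\end{document}
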